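# Extended $\mathcal O$-operators, the extended Yang–Baxter equation and the Drinfeld double: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central result of Bai, Guo and Ni on nonabelian generalized Lax pairs has three parts. Extended $\mathcal O$-operators give double Lie algebra structures. They are the operator form of the extended classical Yang–Baxter equation. They yield the Manin triple of every type II quasitriangular Lie bialgebra explicitly. We give a short proof of all three parts at full strength, starting from the definitions and working with the graph of the operator in a semidirect product.

## 1. The theorem

The paper [BGN] does not label a single main theorem. Its main line is Theorem 2.13, Theorem 3.9, and Theorems 3.20 and 3.22 (arXiv numbering). These are Theorems A, B and C below.

The ground field $K$ has characteristic different from $2$; in [BGN] it is $\mathbb R$. Throughout, $\mathfrak g$ is a Lie algebra and $\xi,\eta,\zeta\in\mathfrak g$. Actions of $\mathfrak g$ are written with a dot, and $\beta x\cdot y$ means $\beta(x)\cdot y$.

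### Double Lie algebra structures

Let $\mathfrak g$ act by derivations on a Lie algebra $\mathfrak k$. Fix $\lambda,\kappa,\mu\in K$ and linear maps $r,\beta:\mathfrak k\to\mathfrak g$. Put $r_\pm=r\pm\beta$ and
$$
[x,y]_r=rx\cdot y-ry\cdot x+\lambda[x,y],\qquad F_r(x,y)=[rx,ry]-r[x,y]_r .
$$
The map $r$ is an *extended $\mathcal O$-operator of weight $\lambda$ with extension $\beta$ of mass $(\nu,\kappa,\mu)$*, for $\nu\neq0$, if the following hold identically:
$$
\beta x\cdot y=-\beta y\cdot x, \tag{1}
$$
$$
\kappa\,\beta(\xi\cdot x)=\kappa\,[\xi,\beta x], \tag{2}
$$
$$
\mu\,\beta[x,y]\cdot z=\mu\,[\beta x\cdot y,z], \tag{3}
$$
$$
F_r(x,y)=\kappa[\beta x,\beta y]+\mu\,\beta[x,y]. \tag{4}
$$

**Theorem A.**

(i) *If (1)–(4) hold, then $[x,y]_R=r_+x\cdot y-r_-y\cdot x+\lambda[x,y]$ is a Lie bracket on $\mathfrak k$.*

(ii) *Assume only that $\beta$ is $\mathfrak g$-equivariant. Then (4) holds with $\kappa=-1$ and $\mu=\pm\lambda$ if and only if $[r_\pm x,r_\pm y]=r_\pm[x,y]_r$ for all $x,y$.*

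Condition (1) says exactly that $[\,,]_R=[\,,]_r$. See Remark 1 for the choice of bracket in (ii).

### The tensor form

Now let $\mathfrak g$ be finite-dimensional. Take $\mathfrak k=\mathfrak g^*$, with zero bracket and the coadjoint action. Identify $\rho\in\mathfrak g\otimes\mathfrak g$ with the map $\mathfrak g^*\to\mathfrak g$ given by $\langle b,\rho a\rangle=\langle a\otimes b,\rho\rangle$.

Let $r=\alpha+\beta\in\mathfrak g\otimes\mathfrak g$, where $\alpha$ is skew-symmetric and $\beta$ is symmetric and invariant. The skew part $\alpha$ now plays the role of the operator in Theorem A. Brackets of tensors are commutators in $U(\mathfrak g)^{\otimes3}$.

**Theorem B.** *The tensor $r$ solves the extended classical Yang–Baxter equation*
$$
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=\tfrac{\kappa+1}{4}\,[r_{13}+r_{31},\,r_{23}+r_{32}] \tag{5}
$$
*if and only if $\alpha$ is an extended $\mathcal O$-operator with extension $\beta$ of mass $\kappa$, that is, $F_\alpha(a,b)=\kappa[\beta a,\beta b]$. In that case $\delta(\xi)=\xi\cdot r$ makes $\mathfrak g$ a Lie bialgebra.*

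### The Manin triple

Assume (5). The double $\mathcal D=\mathfrak g\oplus\mathfrak g^*$ has $\mathfrak g$ and $(\mathfrak g^*,\delta^*)$ as subalgebras. Its mixed bracket and its bilinear form are
$$
[\xi,a]=\operatorname{ad}^*(\xi)a-\operatorname{ad}^*(a)\xi,\qquad B(\xi+a,\eta+b)=\langle a,\eta\rangle+\langle b,\xi\rangle .
$$
Let $\mathfrak f=\operatorname{im}\beta$ and $\mathfrak n=\ker\beta$, and choose a linear map $s:\mathfrak f\to\mathfrak g^*$ with $\beta s=\mathrm{id}$. Let $K\oplus Kt$ be the algebra with $t^2=-\kappa$, and put $\mathfrak h=\mathfrak g\oplus t\mathfrak f\subset\mathfrak g\otimes(K\oplus Kt)$. For $h_j=\xi_j+ty_j\in\mathfrak h$ set
$$
\tau(h_1,h_2)=\xi_1\cdot sy_2-\xi_2\cdot sy_1-s[\xi_1,y_2]+s[\xi_2,y_1].
$$
Write $\mathfrak h\ltimes_\tau\mathfrak n$ for $\mathfrak h\oplus\mathfrak n$ with the bracket
$$
[(h_1,n_1),(h_2,n_2)]=\bigl([h_1,h_2],\ \xi_1\cdot n_2-\xi_2\cdot n_1+\tau(h_1,h_2)\bigr). \tag{6}
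$$

**Theorem C.**

(i) *The Lie algebra $\mathfrak h$ acts on $\mathfrak n$ by $(\xi+ty)\cdot n=\xi\cdot n$, and $\tau$ is an $\mathfrak n$-valued $2$-cocycle. The map*
$$
\Phi:\mathcal D\to\mathfrak h\ltimes_\tau\mathfrak n,\qquad \Phi(\xi+a)=(\xi+\alpha a+t\beta a,\ a-s\beta a)
$$
*is an isomorphism of Lie algebras. It is the identity on $\mathfrak g$, and it carries $B$ to the form $\langle n_1+sy_1,\xi_2\rangle+\langle n_2+sy_2,\xi_1\rangle$.*

(ii) *Let $\mathfrak b=(\alpha+t\beta)(\mathfrak g^*)$ and $W=\ker\alpha\cap\ker\beta$. Define $\phi:\mathfrak b\to\mathfrak n/W$ by $\phi(\alpha a+t\beta a)=a-s\beta a+W$. Then*
$$
\Phi(\mathfrak g^*)=\{(h,n):h\in\mathfrak b,\ n+W=\phi(h)\}.
$$
*Here $\mathfrak b$ is a subalgebra, $W$ is a $\mathfrak b$-submodule, and $d\phi=-\tau|_{\mathfrak b}$ modulo $W$.*

A *type II quasitriangular* Lie bialgebra is a real coboundary Lie bialgebra whose $r$ solves (5) with $\kappa=1$. Its $\beta$ is automatically invariant, since $\xi\cdot\beta$ is the symmetric part of $\delta(\xi)$. Taking $t=i$ and $t=-i$ gives the two descriptions $(\tau_\pm,\mathfrak b_\pm,\phi_\pm)$ of [BGN].

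## 2. Previous proofs and what is new

**Previous work.** The simplest proofs known to me at this generality are those of [BGN].

- Their proof of A extends Bordemann's argument for abelian $\mathfrak k$ [Bo]. It expands the Jacobiator into 21 terms, then treats the two terms of (4) by separate computations. The recent Poisson analogue [LL, §2.2] also obtains its Jacobi criterion by direct verification.
- Their proof of B builds on the case $\kappa=-1$, due to Kosmann-Schwarzbach and Magri [KM].
- Their proof of C follows the quasitriangular case of Hodges and Yakimov [HY]. It complexifies the Yang–Baxter equation, computes mixed brackets in $\mathcal D$, and checks a homomorphism case by case. It then computes the kernel, the induced action and the cocycle, and quotes a classification of subalgebras from [HY].

Short arguments using graphs are known in special cases. For A(i) they cover $\beta=0$ [JSZ] and Semenov-Tian-Shansky's modified equation, where $\beta=\mathrm{id}$ [STS; JST, §3.1]. For C they cover $\beta=0$ [HY, §7.2] and invertible $\beta$ [RS; Z, §2].

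I use the graph idea from these works, as well as Drinfeld's standard rewriting (10) of the Yang–Baxter expression. The algebra $\mathfrak d$ of §5 is the double of a quasi-Lie bialgebra with zero cobracket, and the map $\Psi$ there is a twist in the sense of [Dr]. The formula for its bracket on $\mathfrak g^*$ appears in [BGN, Lemma 3.15] as the outcome of a computation in $\mathcal D$. None of these results is assumed below.

**What is new.** The contribution is the proof, which makes three simplifications.

1. The whole right side of (4) equals $\beta\circ m$ for a single skew equivariant product $m$. One application of the Leibniz rule to $m$ replaces both cyclic computations, and the graph removes the 21-term expansion.
2. The failure of $\xi+x\mapsto\xi\pm\beta x$ to be a homomorphism depends only on its arguments modulo $\mathfrak g$. This gives A(ii) and B without producing any cross terms to cancel.
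3. We start from a Lie algebra that does not involve $\alpha$, and recognize it as $\mathcal D$ through its invariant form. The exact sequence, the action, the cocycle and the image of $\mathfrak g^*$ are then read off from one change of coordinates. This replaces the whole sequence of steps listed above for C, and it works for every $\kappa$ and every rank of $\beta$.

The gain is largest for A(i) and C, since A(ii) and B were already the short parts of [BGN].

## 3. Proof of Theorem A

Let $\mathfrak s=\mathfrak g\oplus\mathfrak k$ be the semidirect product Lie algebra, with bracket
$$
[\xi+x,\eta+y]=[\xi,\eta]+\bigl(\xi\cdot y-\eta\cdot x+\lambda[x,y]\bigr).
$$
Write $\hat x=rx+x$. The definitions of $[\,,]_r$ and $F_r$ say that
$$
[\hat x,\hat y]=[rx,ry]+[x,y]_r=\widehat{[x,y]_r}+F_r(x,y). \tag{7}
$$

**(i)** Put $T(x,y,z)=F_r(x,y)\cdot z$. By (7), the $\mathfrak k$-component of $[[\hat x,\hat y],\hat z]$ is $[[x,y]_r,z]_r+T(x,y,z)$. Since $\mathfrak s$ satisfies the Jacobi identity, it suffices to show that the cyclic sum of $T$ vanishes.

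Define
$$
m(x,y)=\kappa\,\beta x\cdot y+\mu[x,y].
$$
By (1), $m$ is skew. By (2), $\mathfrak g$ acts by derivations of $m$, and (4) reads $F_r=\beta\circ m$. Hence (3) gives
$$
T(x,y,z)=\kappa\,\beta(\beta x\cdot y)\cdot z+\mu[\beta x\cdot y,z]=m(\beta x\cdot y,z).
$$
Now apply (1) to $T(x,y,z)=\beta(m(x,y))\cdot z$ and use the Leibniz rule:
$$
T(x,y,z)=-\beta z\cdot m(x,y)=-m(\beta z\cdot x,y)-m(x,\beta z\cdot y)=-T(z,x,y)-T(y,z,x).
$$
The last step uses $m(x,\beta z\cdot y)=m(\beta y\cdot z,x)$. Thus $[\,,]_R=[\,,]_r$ is a Lie bracket.

**(ii)** Define $p:\mathfrak s\to\mathfrak g$ by $p(\xi+x)=\xi\pm\beta x$, so that $p\hat x=r_\pm x$. Since $\beta$ is equivariant, the skew bilinear map
$$
N(u,v)=[pu,pv]-p[u,v]
$$
vanishes whenever $u\in\mathfrak g$. Therefore $N(\hat x,\hat y)=N(x,y)$. By (7), this equality is
$$
[r_\pm x,r_\pm y]-r_\pm[x,y]_r-F_r(x,y)=[\beta x,\beta y]\mp\lambda\,\beta[x,y], \tag{8}
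$$
which proves (ii). $\qquad\blacksquare$

## 4. Proof of Theorem B

For $\rho\in\mathfrak g\otimes\mathfrak g$ with flip $\rho^{21}$, we have
$$
\langle a\otimes b,\ \xi\cdot\rho\rangle=\langle b,\ [\xi,\rho a]-\rho(\xi\cdot a)\rangle=\langle\rho a\cdot b+\rho^{21}b\cdot a,\ \xi\rangle. \tag{9}
$$
Indeed, for $\rho=u\otimes v$ all three expressions equal $\langle a,[\xi,u]\rangle\langle b,v\rangle+\langle a,u\rangle\langle b,[\xi,v]\rangle$.

Taking $\rho=\beta$ shows that $\beta$ is equivariant and satisfies (1). Taking $\rho=\alpha$ shows that the bracket dual to $\delta(\xi)=\xi\cdot r=\xi\cdot\alpha$ is $[a,b]_\alpha$.

By the definition of $\delta$, the left side of (5) is
$$
[r_{13},r_{23}]+[r_{12},r_{13}+r_{23}]=[r_{13},r_{23}]-(\delta\otimes\mathrm{id})\,r. \tag{10}
$$
Contract the first two tensor factors with $a\otimes b$. By (8), applied to the pair $(\alpha,\beta)$, the left side of (5) becomes
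$$
[ra,rb]-r[a,b]_\alpha=F_\alpha(a,b)+[\beta a,\beta b].
$$
The right side of (5) is $(\kappa+1)[\beta_{13},\beta_{23}]$, and it becomes $(\kappa+1)[\beta a,\beta b]$. So (5) is equivalent to $F_\alpha(a,b)=\kappa[\beta a,\beta b]$.

In that case $[\,,]_\alpha$ is a Lie bracket by A(i). Since $\delta$ is a skew coboundary, $(\mathfrak g,\delta)$ is a Lie bialgebra. $\qquad\blacksquare$

## 5. Proof of Theorem C

Let $\mathfrak d$ be the space $\mathfrak g\oplus\mathfrak g^*$ with the form $B$ and the bracket
$$
[\xi+a,\eta+b]_{\mathfrak d}=\bigl([\xi,\eta]-\kappa[\beta a,\beta b]\bigr)+\bigl(\xi\cdot b-\eta\cdot a\bigr). \tag{11}
$$
Write $\hat a=\alpha a+a$.

**Proposition.** *The map $\Psi:\mathcal D\to\mathfrak d$, $\xi+a\mapsto\xi+\hat a$, is an isometric isomorphism of Lie algebras.*

*Proof.* The map is bijective, and it is an isometry because $\alpha$ is skew.

By Theorem B, (11) is the bracket of $\mathfrak s$ minus $F_\alpha(a,b)$. So (7) gives $[\hat a,\hat b]_{\mathfrak d}=\widehat{[a,b]_\alpha}$. Thus $\Psi$ preserves the brackets of $\mathfrak g$ and of $\mathfrak g^*$.

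The Jacobiator of $\mathfrak d$ vanishes when one argument lies in $\mathfrak g$, because every term of (11) is equivariant. It also vanishes on the complementary Lie algebra $\Psi(\mathfrak g^*)$. Hence $\mathfrak d$ is a Lie algebra.

Next,
$$
B([\xi+a,\eta+b]_{\mathfrak d},\zeta+c)=\langle a,[\eta,\zeta]\rangle+\langle b,[\zeta,\xi]\rangle+\langle c,[\xi,\eta]\rangle-\kappa\langle c,[\beta a,\beta b]\rangle .
$$
This expression is cyclically symmetric, since equivariance and symmetry of $\beta$ give
$$
\langle c,[\beta a,\beta b]\rangle=\langle\beta a\cdot b,\beta c\rangle=\langle b,[\beta c,\beta a]\rangle .
$$
So $B$ is invariant on $\mathfrak d$. For the bracket pulled back by $\Psi$, invariance forces
$$
B([\xi,a],\eta)=\langle a,[\eta,\xi]\rangle,\qquad B([\xi,a],b)=\langle[a,b]_\alpha,\xi\rangle .
$$
These equations say that $[\xi,a]=\operatorname{ad}^*(\xi)a-\operatorname{ad}^*(a)\xi$, which is the mixed bracket of $\mathcal D$. $\qquad\square$

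**Proof of C(i).** By equivariance, $\mathfrak f$ is an ideal and $\mathfrak n$ is a $\mathfrak g$-submodule. By (1), $\mathfrak f\cdot\mathfrak n=0$. So $\mathfrak h$ is a Lie algebra and acts on $\mathfrak n$ as stated.

Each $a\in\mathfrak g^*$ is uniquely of the form $n+sy$ with $n\in\mathfrak n$ and $y\in\mathfrak f$, namely with $y=\beta a$. Give $\xi+a\in\mathfrak d$ the coordinates $(\xi+ty,\,n)\in\mathfrak h\oplus\mathfrak n$. By (11),
$$
[\xi_1+a_1,\xi_2+a_2]_{\mathfrak d}=\bigl([\xi_1,\xi_2]+t^2[y_1,y_2]\bigr)+c,\qquad c=\xi_1\cdot a_2-\xi_2\cdot a_1 .
$$
The components of $c$ are
$$
\beta c=[\xi_1,y_2]-[\xi_2,y_1],\qquad c-s\beta c=\xi_1\cdot n_2-\xi_2\cdot n_1+\tau(h_1,h_2).
$$
So in these coordinates (11) is exactly (6), the map $\Psi$ is $\Phi$, and $B$ is the stated form. In particular $\tau$ takes values in $\mathfrak n$. Its cocycle identity is the Jacobi identity for three elements $(h_j,0)$.

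**Proof of C(ii).** We have $\Phi(a)=(\alpha a+t\beta a,\ a-s\beta a)$. The first component vanishes exactly when $a\in W$, and then $\Phi(a)=(0,a)$. Hence $\phi$ is well defined, and the fibre of $\Phi(\mathfrak g^*)$ over $h\in\mathfrak b$ is the coset $\phi(h)$.

The space $\Phi(\mathfrak g^*)$ is closed under (6). The first component of (6) shows that $\mathfrak b$ is a subalgebra. The case $h_2=0$ shows that $\mathfrak b\cdot W\subset W$. The second component then gives
$$
\phi[h_1,h_2]=h_1\cdot\phi(h_2)-h_2\cdot\phi(h_1)+\tau(h_1,h_2)\pmod W,
$$
which is $d\phi=-\tau|_{\mathfrak b}$ modulo $W$. $\qquad\blacksquare$

## 6. Two remarks

**Remark 1 (the bracket in A(ii)).** The statement in [BGN] writes $[\,,]_R$, while its proof uses $[\,,]_r$. Under (1) the two agree. Without (1), the statement must be read with $[\,,]_r$, as the following example shows.

Let $\mathfrak g=\operatorname{span}(\xi_1,\xi_2)$ and $\mathfrak k=\operatorname{span}(e_1,e_2)$ be abelian, with $\xi_1\cdot e_1=e_2$ the only nonzero action on basis vectors. Put $\beta e_1=\xi_1$, $re_2=\xi_2$ and $\beta e_2=re_1=0$. Then $\beta$ is equivariant and both sides of (4) vanish, but $r_\pm[e_1,e_1]_R=2\xi_2\neq0$.

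**Remark 2 (Theorem 2.15 of [BGN]).** This companion theorem needs no further computation. Suppose that $\beta$ is equivariant and satisfies (1), and that (3) holds with $\mu=\lambda$. The equivariant product
$$
[x,y]_\pm=\lambda[x,y]\pm2\beta x\cdot y
$$
is $[x,y]_r$ for $r=\pm\beta$. For this choice $r_\mp=0$, so A(ii) gives (4) with $\kappa=-1$ and $\mu=\mp\lambda$. By A(i), $[\,,]_\pm$ is a Lie bracket.

For arbitrary $r$ we have $[x,y]_r=r_\pm x\cdot y-r_\pm y\cdot x+[x,y]_\mp$. So A(ii) says that $r$ is an extended $\mathcal O$-operator of mass $(\nu,-1,\pm\lambda)$ exactly when $r_\pm$ is an $\mathcal O$-operator of weight $1$ on $(\mathfrak k,[\,,]_\mp)$.
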